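\documentclass[11pt, a4paper]{article}
\usepackage[a4paper, margin=1in]{geometry}
\usepackage[authoryear, round]{natbib}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\begin{document}

\title{A short proof of the minimax rate in variance changepoint testing}
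\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moen (2024) proved that the minimax rate of testing for a change in the variance of $n$ independent sub-Gaussian observations is $\log\log(8n)$. We give a short, self-contained proof of this theorem that covers every $n\geq 2$ without case distinctions. For the upper bound, we let the critical value of the variance ratio statistic depend on the window length alone, and a single event then controls both types of error. For the lower bound, we use the Cauchy--Schwarz and Bernoulli inequalities to bound the variance of a mixture likelihood ratio by a geometric series. The argument also gives a weaker sufficient condition for detection and an explicit lower bound on the testing error.
\end{abstract}

\section{Introduction}

The variability of a data sequence can shift while its level stays the same, as happens with asset returns or with the readings of a degrading sensor. Tests for such shifts have a long history; see for instance \citet{inclan} and \citet{aue}. Minimax theory provides a benchmark for these tests by identifying the weakest signal that can be detected reliably when the location of the change is unknown.

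For a change in the mean of univariate Gaussian data, the benchmark is of order $\log\log n$ \citep{gao}, and \citet{verzelen} determine the leading constant. \citet{liu} obtain the testing rate for sparse changes in high dimensions, and \citet{li} treat heavy-tailed noise.

For second moments, \citet{wang} study the localization of covariance changes, and \citet{luo} the localization of changes in general moments. The work closest to ours is that of \citet{moen}, whose main theorem gives the minimax testing rate for a change in variance. To our knowledge, the proof given there is the only one available.

In this paper we give a simpler proof of that theorem. Suppose that the variance of independent, centered observations $X_1,\ldots,X_n$ equals $\sigma_1^2$ up to and including time $t_0\in\{1,\ldots,n-1\}$, and $\sigma_2^2$ afterwards. Write
\begin{equation}\label{eq:signal}
\Delta=t_0\wedge(n-t_0),\qquad a=\frac{|\sigma_1^2-\sigma_2^2|}{\sigma_1^2\wedge\sigma_2^2},\qquad \rho=\Delta\,(a\wedge a^2)
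\end{equation}
for the effective sample size, the relative size of the change and the signal strength. The theorem places the boundary between detectable and undetectable changes at $\rho\asymp\log\log(8n)$. We do not consider the multivariate results of \citet{moen}.

Our first simplification concerns the upper bound. \citet{moen} compares the first and last $t$ observations, using a critical value of order $\sqrt{\log\log(8n)/t}\vee\{\log\log(8n)/t\}$. The analysis combines both regimes of Bernstein's inequality with a small-ball inequality for sums of squares. It uses different events for the two types of error, and it treats short and long windows separately. We use a multiple of $r_t=\sqrt{\log\log(8t)/t}$ instead. Since $r_t\leq1$, the linear regime of Bernstein's inequality never arises. The small-ball inequality is replaced by the fact that a sum of squares is at least its first term. Finally, both errors are controlled on one event, defined in terms of the standardized data.

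Our second simplification concerns the lower bound. \citet{moen} mixes over dyadic changepoint locations, computes the cross moments of the Gaussian likelihood ratios, and splits the resulting second moment into four parts, two of which are split again according to the size of $n$. We keep the prior, but need only the variance of the likelihood ratio of \emph{one} observation. The Cauchy--Schwarz inequality takes care of the cross moments, and the inequality $y^x\leq 1+xy$ bounds all pairs of locations at once. The resulting lemma makes no reference to variances or to Gaussian distributions.

Several ingredients are borrowed. The signal strength, the variance ratio statistic and the Gaussian alternatives are due to \citet{moen}, who follows \citet{liu} in using a dyadic grid for both the test and the prior. Boundaries of order $r_t$ go back to \citet{darling}, and location-dependent iterated logarithm thresholds are used for mean changes by \citet{verzelen}. The second moment method for testing is classical \citep[see][]{baraud}, as is the power series bound on a moment generating function in Lemma~\ref{lem:event} \citep[see][Chapter~2]{vershynin}. No result from these works is used without proof.

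The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}, by means of two lemmas proved in Section~\ref{sec:lemmas}. We write $[n]=\{1,\ldots,n\}$, and $x\wedge y$ and $x\vee y$ for the minimum and maximum. Logarithms are natural unless a base is shown. The sub-Gaussian norm of a random variable $Y$ is $\lVert Y\rVert_{\Psi_2}=\inf\{b>0:\EE\exp(Y^2/b^2)\leq2\}$.

\section{Results for univariate data}\label{sec:results}

Let $n\geq2$, let $X=(X_1,\ldots,X_n)$ be the data, and let $Z=(Z_1,\ldots,Z_n)$ be the standardized data, $Z_i=X_i/(\EE X_i^2)^{1/2}$. Given $w,u>0$, we work under the conditions of \citet{moen}.

\begin{assumption}\label{ass}\leavevmode
\begin{enumerate}[label={\Alph*:}]
\item $X_1,\ldots,X_n$ are independent, with mean zero and positive, finite variances.
\item Each $Z_i$ has a density that is at most $w$.
\item Each $Z_i$ satisfies $\lVert Z_i\rVert_{\Psi_2}^2\leq u$, or equivalently $\EE\exp(Z_i^2/u)\leq2$.
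\end{enumerate}
\end{assumption}

The $Z_i$ need not be identically distributed. Among the distributions of $X$ that satisfy Assumption~\ref{ass}, let $\cP_0(\sigma)$ consist of those with $\Var(X_i)=\sigma^2$ for all $i$. Let $\cP_1(\rho)$ consist of those with a single change in variance whose signal strength \eqref{eq:signal} equals $\rho$, with $t_0$, $\sigma_1$ and $\sigma_2$ otherwise arbitrary. For $\sigma,\rho>0$, the minimax testing error is
\[
\cM(\rho)=\inf_{\psi}\Big\{\sup_{P\in\cP_0(\sigma)}\EE_P\,\psi(X)+\sup_{P\in\cP_1(\rho)}\EE_P\big(1-\psi(X)\big)\Big\},
\]
where the infimum is over all measurable $\psi:\RR^n\to\{0,1\}$.

\begin{definition}\label{def}
With $w$ and $u$ held fixed, a sequence $\rho^*(n)$ is a minimax rate of testing if for each $\delta\in(0,1)$ there are $c_\delta,C_\delta>0$, free of $n$ and $\sigma$, such that for all $n\geq2$,
\begin{enumerate}[label={\Alph*:}]
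\item $\cM(c\rho^*(n))\geq1-\delta$ whenever $0<c<c_\delta$;
\item $\cM(C\rho^*(n))\leq\delta$ whenever $C>C_\delta$.
\end{enumerate}
\end{definition}

\begin{theorem}[\citealp{moen}, Theorem~1]\label{thm}
Let $w\geq(2\pi)^{-1/2}$ and $u\geq8/3$. Then
\[
\rho^*(n)=\log\log(8n)
\]
is a minimax rate of testing. This remains true if $\cP_0(\sigma)$ is replaced by $\bigcup_{\sigma>0}\cP_0(\sigma)$.
\end{theorem}

The original statement asks for $u$ to be sufficiently large. The conditions on $w$ and $u$ above are exactly those under which Gaussian data satisfy Assumption~\ref{ass}, since $\EE\exp(Y^2/u)=(1-2/u)^{-1/2}$ for $Y\sim\mathrm N(0,1)$ and $u>2$. They are needed only for the lower bound.

\subsection{Upper bound}

Let $\cT=\{2^k: k=0,1,\ldots,\lfloor\log_2 n\rfloor-1\}$ be the set of powers of two not exceeding $n/2$. For $t\in\cT$ and $x\in\RR^n$, put
\[
A_t(x)=\frac1t\sum_{i=1}^t x_i^2,\qquad B_t(x)=\frac1t\sum_{i=1}^t x_{n+1-i}^2,\qquad S_t(x)=\frac{|A_t(x)-B_t(x)|}{A_t(x)\wedge B_t(x)}.
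\]
Thus $1+S_t$ is the larger of $A_t/B_t$ and $B_t/A_t$. Almost surely no $X_i$ is zero, and we disregard the null set on which a denominator vanishes. For $\lambda>0$, we consider the test
\begin{equation}\label{eq:test}
\psi_\lambda(X)=\max_{t\in\cT}\ind\{S_t(X)>\lambda r_t\},\qquad r_t=\sqrt{\frac{\log\log(8t)}{t}}.
\end{equation}
Note that $0<r_t\leq1$ for every integer $t\geq1$, because $1<\log(8t)\leq t+3/2\leq e^t$.

\begin{proposition}\label{prop:upper}
For $\delta\in(0,1)$ and $w,u>0$, there is a $\lambda_0=\lambda_0(\delta,w,u)\geq1$ such that the following hold under Assumption~\ref{ass}, for all $n\geq2$ and $\lambda\geq\lambda_0$.
\begin{enumerate}[label={\Alph*:}]
\item If the variance is constant, then $\PP\{\psi_\lambda(X)=1\}\leq\delta/2$.
\item If the variance has a single change and
\begin{equation}\label{eq:condition}
\Delta a^2\geq18\lambda^4\log\log(8\Delta),
\end{equation}
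then $\PP\{\psi_\lambda(X)=0\}\leq\delta/2$.
\end{enumerate}
\end{proposition}

Condition \eqref{eq:condition} asks for less than Theorem~\ref{thm} allows, as it has $a^2$ in place of $a\wedge a^2$ and $\Delta$ in place of $n$. In particular, a change at a fixed distance from an endpoint is detected at a signal strength that does not grow with $n$.

\subsection{Lower bound}

The matching lower bound holds with an explicit constant.

\begin{proposition}\label{prop:lower}
Let $w\geq(2\pi)^{-1/2}$ and $u\geq8/3$. For all $n\geq2$, $\sigma>0$ and $c\in(0,1]$,
\[
\cM\big(c\log\log(8n)\big)\geq1-\sqrt{6c}.
\]
\end{proposition}

The reason is that the likelihood ratios of changes at $s<t$ have a covariance of at most $c\sqrt{s/t}\,\log(8n)$. This decays geometrically along $\cT$, so averaging over the roughly $\log n$ points of $\cT$ cancels the factor $\log(8n)$.

\section{Proofs of main results}\label{sec:proofs}

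\begin{proof}[Proof of Proposition~\ref{prop:upper}]
Take $\lambda_0$ from Lemma~\ref{lem:event}. With probability at least $1-\delta/2$, we have $S_t(Z)\leq\lambda r_t$ for all $t\in\cT$. We show that the test decides correctly on this event.

If the variance is constant, then $S_t(X)=S_t(Z)$ for every $t$, and so $\psi_\lambda(X)=0$.

If there is a change, choose $t\in\cT$ with $t\leq\Delta<2t$. The first $t$ observations have variance $\sigma_1^2$ and the last $t$ have variance $\sigma_2^2$. Passing from $Z$ to $X$ therefore multiplies one of the ratios $A_t/B_t$ and $B_t/A_t$ by $1+a$, whence
\begin{equation}\label{eq:ratio}
1+S_t(X)\geq\frac{1+a}{1+S_t(Z)}\geq\frac{1+a}{1+\lambda r_t}.
\end{equation}
Since $t\leq\Delta<2t$, condition \eqref{eq:condition} gives $a>3\lambda^2r_t$. As $r_t\leq1\leq\lambda$, it follows that $1+a>(1+\lambda r_t)^2$. Hence $S_t(X)>\lambda r_t$ by \eqref{eq:ratio}, and $\psi_\lambda(X)=1$.
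\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $\rho=c\log\log(8n)$. For $t\in\cT$, let $a_t>0$ solve $a_t\wedge a_t^2=\rho/t$, and set
\[
F=\mathrm N(0,\sigma^2),\qquad G_t=\mathrm N\big(0,\sigma^2/(1+a_t)\big).
\]
Then $F^{\otimes n}\in\cP_0(\sigma)$ and, since $t\leq n/2$, also $G_t^{\otimes t}\otimes F^{\otimes(n-t)}\in\cP_1(\rho)$. The density of $G_t$ with respect to $F$ is $\ell_t(x)=(1+a_t)^{1/2}\exp\{-a_tx^2/(2\sigma^2)\}$, so that $\EE_F\ell_t^2=(1+a_t)(1+2a_t)^{-1/2}\geq1$. Consequently,
\begin{equation}\label{eq:onestep}
\Var_F(\ell_t)=\EE_F\ell_t^2-1\leq(\EE_F\ell_t^2)^2-1=\frac{a_t^2}{1+2a_t}\leq a_t\wedge a_t^2=\frac{\rho}{t},
\end{equation}
and Lemma~\ref{lem:mixture} gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}]
Part A of Definition~\ref{def} holds with $c_\delta=\delta^2/6$, by Proposition~\ref{prop:lower}. Part B holds with $C_\delta=18\lambda_0^4$, by Proposition~\ref{prop:upper} with $\lambda=\lambda_0$, because $\Delta a^2\geq\rho$ and $\Delta\leq n$. Enlarging the null hypothesis to $\bigcup_{\sigma>0}\cP_0(\sigma)$ cannot decrease $\cM$, and Proposition~\ref{prop:upper} covers all $\sigma$ with the same test.
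\end{proof}

The next two remarks are not needed for the theorem.

\begin{remark}
The same argument proves the guarantee for the original test \citep[Proposition~1]{moen}. That test has critical values $\lambda q_t$, where $q_t=\sqrt{L/t}\vee(L/t)$ and $L=\log\log(8n)$. As $q_t\geq r_t$, its Type I error is at most that of \eqref{eq:test}. If $\rho\geq18\lambda^4L$ and $t\leq\Delta<2t$, then $a>3\lambda^2q_t$. Hence $1+a>(1+\lambda q_t)(1+\lambda r_t)$, and \eqref{eq:ratio} gives $S_t(X)>\lambda q_t$.
\end{remark}

\begin{remark}
Theorem~\ref{thm} also holds if the signal strength is defined as $\Delta a^2$. The upper bound is Proposition~\ref{prop:upper}, and for the lower bound one takes $a_t=\sqrt{\rho/t}$, for which \eqref{eq:onestep} still gives $\Var_F(\ell_t)\leq\rho/t$. The switch from $a^2$ to $a$ in \eqref{eq:signal} thus has no effect on the minimax rate.
\end{remark}

\section{Auxiliary Lemmas}\label{sec:lemmas}

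\begin{lemma}\label{lem:event}
For $\delta\in(0,1)$ and $w,u>0$, there is a $\lambda_0=\lambda_0(\delta,w,u)\geq1$ such that, under Assumption~\ref{ass} and for every $n\geq2$,
\[
\PP\big\{S_t(Z)\leq\lambda_0r_t\text{ for all }t\in\cT\big\}\geq1-\delta/2.
\]
\end{lemma}

\begin{proof}
Write $A_t=A_t(Z)$ and $B_t=B_t(Z)$. For $\xi\geq0$ and $|\theta|\leq1$, comparing power series shows that $e^{\theta\xi}\leq1+\theta\xi+\theta^2(e^\xi-1)$. With $\xi=Z_i^2/u$, this yields
\[
\EE\exp(\theta Z_i^2/u)\leq1+\theta/u+\theta^2\leq\exp(\theta/u+\theta^2).
\]
By independence, $\EE\exp\{\theta t(A_t-1)/u\}\leq\exp(t\theta^2)$. Markov's inequality with $\theta=\pm r_t$ now gives, for any $K>0$,
\[
\PP(|A_t-1|>Kr_t)\leq2\exp\{(1-K/u)\,t r_t^2\}=2\{\log(8t)\}^{1-K/u},
\]
and the same bound holds for $B_t$. The sum of the right-hand side over all $t=2^k$, $k\geq0$, is $2\sum_{k\geq0}\{(k+3)\log2\}^{1-K/u}$. This is finite for $K>2u$ and, since $3\log2>1$, it tends to zero as $K\to\infty$. Fix $K=K(\delta,u)$ for which it is at most $\delta/8$.

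Next, let $\varepsilon=\delta/(16w)$, so that $\PP(|Z_i|<\varepsilon)\leq2w\varepsilon=\delta/8$. By a union bound, with probability at least $1-\delta/2$ we have
\[
|Z_1|\wedge|Z_n|\geq\varepsilon\qquad\text{and}\qquad|A_t-1|\vee|B_t-1|\leq Kr_t\quad\text{for all }t\in\cT.
\]
On this event, as $A_t\geq Z_1^2/t$ and $B_t\geq Z_n^2/t$, every $t\in\cT$ satisfies
\[
A_t\wedge B_t\geq\kappa:=\inf_{s\in\NN}\Big\{\frac{\varepsilon^2}{s}\vee(1-Kr_s)\Big\}.
\]
The number $\kappa$ depends only on $\delta$, $w$ and $u$. It is positive, because each term in the infimum is positive and $r_s\to0$. Therefore $S_t(Z)=|A_t-B_t|/(A_t\wedge B_t)\leq2Kr_t/\kappa$, and we may take $\lambda_0=1\vee(2K/\kappa)$.
\end{proof}

\begin{lemma}\label{lem:mixture}
Let $n\geq2$, $c\in(0,1]$ and $\rho=c\log\log(8n)$. Let $F$ be a probability measure, and for each $t\in\cT$ let $G_t$ be a probability measure whose density $\ell_t$ with respect to $F$ satisfies $\Var_F(\ell_t)\leq\rho/t$. Put $P_0=F^{\otimes n}$ and $P_t=G_t^{\otimes t}\otimes F^{\otimes(n-t)}$. Then every test $\psi$ satisfies
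\[
\EE_{P_0}\psi+\max_{t\in\cT}\EE_{P_t}(1-\psi)\geq1-\sqrt{6c}.
\]
\end{lemma}

\begin{proof}
Moments without a subscript are taken under $P_0$. The likelihood ratio of $P_t$ is $\Lambda_t=\prod_{i\leq t}\ell_t(X_i)$, and it has mean one. For $s\leq t$ in $\cT$, the Cauchy--Schwarz inequality gives $\EE_F(\ell_s\ell_t)=1+\Cov_F(\ell_s,\ell_t)\leq1+\rho/\sqrt{st}$. Hence, by independence,
\[
\EE(\Lambda_s\Lambda_t)=\{\EE_F(\ell_s\ell_t)\}^s\leq\exp\big(\rho\sqrt{s/t}\big)=\{\log(8n)\}^{c\sqrt{s/t}}\leq1+c\sqrt{s/t}\,\log(8n).
\]
The last step is Bernoulli's inequality, $y^x\leq1+x(y-1)\leq 1+xy$ for $y>0$ and $x\in[0,1]$.

Let $m=|\cT|=\lfloor\log_2n\rfloor\geq1$, and note that $\log(8n)\leq(m+4)\log2\leq4m$. The average $\Lambda=m^{-1}\sum_{t\in\cT}\Lambda_t$ thus satisfies
\[
\Var(\Lambda)\leq\frac{c\log(8n)}{m^2}\sum_{j,k=0}^{m-1}2^{-|j-k|/2}\leq4c\sum_{k\in\ZZ}2^{-|k|/2}=4c\,(3+2\sqrt2)\leq24c.
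\]
Finally, since $\EE\Lambda=1$ and $\Var(\psi)\leq1/4$,
\[
\EE\psi+\max_{t\in\cT}\EE_{P_t}(1-\psi)\geq\EE\psi+\EE\{\Lambda(1-\psi)\}=1-\Cov(\Lambda,\psi)\geq1-\tfrac12\sqrt{24c}=1-\sqrt{6c}.\qedhere
\]
\end{proof}

\end{document}
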